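\documentclass[a4paper,11pt,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cinv}{c_{\mathrm{inv}}}
\newcommand{\Eas}{\mathcal{E}_{\mathrm{asympt}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Gradient systems in higher space dimension: isotropic invasion and localized relaxation of solutions stable at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system $u_t=-\nabla V(u)+\Delta u$ on $\R^d$, $d\ge2$, with a vector-valued unknown and a coercive potential of class $C^2$. Risler showed that a solution which is close to a stable equilibrium at spatial infinity either invades this equilibrium, with energy going to $-\infty$, or has nonnegative asymptotic energy and a time derivative going to $0$. We describe both alternatives, with no assumption of symmetry, monotonicity or genericity. In the first one, the spreading speed exists in every direction, is the same in all directions, and is the speed of a planar travelling front. The invaded region is asymptotically a ball, and planar fronts appear all around its boundary at most times. In the second one, the solution approaches finite sums of localized stationary solutions, lying within distance $o(\sqrt t)$ of the origin, whose energies add up to the asymptotic energy. The proof rests on the dependence of the energy in a travelling frame on the velocity of the frame.
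\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the large time behaviour of the solutions of
\begin{equation}\label{syst}
u_t=-\nabla V(u)+\Delta u,\qquad x\in\R^d,\quad u(x,t)\in\R^n,
\end{equation}
where $d\ge2$, $n\ge1$, and $V:\R^n\to\R$ is of class $C^2$. The solutions considered are close, far away in space, to a nondegenerate local minimum point $m$ of $V$.

When $n\ge2$ the system has in general no comparison principle. It does have one formal Lyapunov function for each velocity $p\in\R^d$, since
\begin{equation}\label{formal}
\frac{d}{dt}\int e^{p\cdot x-|p|^2t}\Bigl(\frac12|\nabla u|^2+V(u)-V(m)\Bigr)dx
=-\int e^{p\cdot x-|p|^2t}\,|u_t+p\cdot\nabla u|^2\,dx .
\end{equation}
These energies go back to Fife and McLeod \cite{FM}. Muratov \cite{Mu} used their sign to study the speed of the leading edge in cylinders. In space dimension one, Gallay and Risler \cite{GR} and Risler \cite{R08} derived from them the convergence to travelling fronts. Risler then proved that, for a generic potential, radially symmetric solutions of \eqref{syst} approach a stack of fronts followed by a stationary solution \cite{Rrad}.

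Without radial symmetry, the scalar case is well developed, at least for nonnegative solutions. Spreading at the same speed in all directions and convergence to fronts are proved, by comparison arguments, in \cite{AW,Jo,Uc,DM}; see also \cite{MZ}. Solutions which do not spread are studied in \cite{Fe,FP,BJP} and, recently, in \cite{Re}, under assumptions on the sign of the solution and on its support or on the nonlinearity. For systems, the best result known to us is the dichotomy of Risler \cite{Ris}, recalled below as Theorem~A. In the invasion case it states that the energy goes to $-\infty$. The invasion speed appearing there is an upper limit, taken over all directions at once, and it is not related to any front. In the other case it states that $u_t\to0$, which leaves room for a perturbed region of growing volume.

Our aim is to describe the solution in both cases (Theorem~\ref{thm}). We treat the energy in \eqref{formal} as a single function of $(p,t)$. In each direction, the value of $|p|$ at which it changes sign is a bounded nondecreasing function of time. This is a variant of the variational speed of \cite{Mu,OR}. The main new estimate is that the derivative of this function controls the dissipation (Proposition~\ref{prop:key}). Isotropy then comes from computing a weighted centre of mass in two ways. It is the gradient of a convex function of $p$, and it moves with velocity $p$ up to an error controlled by the dissipation. Planar fronts are found by averaging \eqref{formal} over directions. This produces a weight solving the backward heat equation, as in Struwe's monotonicity formula \cite{St}. In the no invasion case, comparing several small velocities gives a bound in $H^1$, and a concentration-compactness argument of the kind used in \cite{Fe,FP} then applies.

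\section{Assumptions, notation, and statement of the results}

The unit sphere of $\R^d$ is denoted by $\Sph$. The open ball of centre $x$ and radius $r$ is denoted by $B(x,r)$, and $B(r)=B(0,r)$. Convergence of compact sets refers to the Hausdorff distance.

\subsection{Semi-flow and coercivity hypothesis}

As in \cite{Ris}, we assume that
\begin{equation}\tag{$\mathrm H_{\mathrm{coerc}}$}\label{coerc}
\liminf_{|z|\to\infty}\frac{z\cdot\nabla V(z)}{|z|^2}>0 .
\end{equation}
By \cite[Section 3.1]{Ris}, every bounded continuous initial condition then gives rise to a global solution. This solution eventually takes its values in a ball depending only on $V$. For $\alpha\in(0,1)$ and $t\ge1$, the functions $u(\cdot,t)$ and $u_t(\cdot,t)$ are bounded in $C^{2,\alpha}_b$ and $C^{0,\alpha}_b$ respectively, uniformly in $t$.

\subsection{Solutions stable at infinity}

Let $m$ be a critical point of $V$ at which $D^2V$ is positive definite. A solution is \emph{stable close to $m$ at infinity} if $\limsup_{|x|\to\infty}|u(x,t)-m|$ goes to $0$ as $t\to\infty$. Its \emph{invasion speed} is
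\[
\cinv[u]=\inf\Bigl\{c'>0:\ \sup_{|x|\ge c't}|u(x,t)-m|\to0\text{ as }t\to\infty\Bigr\}.
\]

\begin{theoremA}[Risler \cite{Ris}]
For such a solution, $\cinv[u]$ is finite. For $c'>\cinv[u]$, the limit
\[
\Eas[u]=\lim_{t\to\infty}\int_{B(c't)}\Bigl(\frac12|\nabla u|^2+V(u)-V(m)\Bigr)dx
\]
exists in $\R\cup\{-\infty\}$ and does not depend on $c'$. If $\cinv[u]>0$, then $\Eas[u]=-\infty$. If $\cinv[u]=0$, then $\Eas[u]\ge0$ and $u_t\to0$ uniformly on $\R^d$.
\end{theoremA}

\subsection{Escape set, travelling fronts, and bumps}

Fix any $\delta>0$ such that $D^2V$ is positive definite on $\{|z-m|\le\delta\}$. The \emph{escape set} of the solution is
\[
\Sigma(t)=\{x\in\R^d:\ |u(x,t)-m|\ge\delta\}.
\]
It is compact for large $t$.

For $c>0$, let $\Phi_c$ denote the set of bounded solutions $\phi:\R\to\R^n$ of
\[
\phi''+c\phi'=\nabla V(\phi),\qquad |\phi(0)-m|=\delta,\qquad |\phi-m|\le\delta\ \text{ on }[0,\infty).
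\]
The maximum principle, applied to $|\phi-m|^2$ on $[0,\infty)$, gives
\begin{equation}\label{frontdecay}
|\phi(\xi)-m|\le\delta e^{-c\xi/2}\quad(\xi\ge0),\qquad\text{and hence}\qquad|\phi'(0)|\ge c\delta/2 .
\end{equation}
Thus $\phi(\omega\cdot x-ct)$ is, for each $\omega\in\Sph$, a planar front invading $m$ at the speed $c$.

A \emph{bump} is a nonconstant stationary solution $\phi:\R^d\to\R^n$ of \eqref{syst} tending to $m$ at infinity. Both $\phi-m$ and $\nabla\phi$ decay exponentially, and Pokhozhaev's identity reads
\begin{equation}\label{poho}
\mathcal E[\phi]:=\int\Bigl(\frac12|\nabla\phi|^2+V(\phi)-V(m)\Bigr)dx=\frac1d\int|\nabla\phi|^2dx .
\end{equation}

\subsection{Main result}

\begin{theorem}[isotropic invasion or localized relaxation]\label{thm}
Let $V\in C^2(\R^n,\R)$ satisfy \eqref{coerc}. Let $u$ be a solution of \eqref{syst} which is stable close to $m$ at infinity, and let $c=\cinv[u]$.
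\begin{enumerate}
\item Assume that $c>0$.
\begin{enumerate}
\item As $t\to\infty$, uniformly in $\omega\in\Sph$,
\[
\frac1t\max_{x\in\Sigma(t)}\omega\cdot x\to c\qquad\text{and}\qquad\frac1t\dist\bigl(ct\omega,\Sigma(t)\bigr)\to0 .
\]
The convex hull of $t^{-1}\Sigma(t)$ converges to the closed ball of radius $c$. So does the rescaled invaded region $t^{-1}\bigcup_{t_0\le t'\le t}\Sigma(t')$, for every large $t_0$.
\item The set $\Phi_c$ is nonempty. There exist a set of times $\mathcal T$ of asymptotic density one and points $x(\omega,t)\in\Sigma(t)$ such that, for every $L>0$,
\[
\frac{x(\omega,t)}t\to c\omega\quad\text{and}\quad\inf_{\phi\in\Phi_c}\bigl\|y\mapsto u\bigl(x(\omega,t)+y,t\bigr)-\phi(\omega\cdot y)\bigr\|_{C^2(B(L))}\to0
\]
as $t\to\infty$ in $\mathcal T$, uniformly in $\omega\in\Sph$.
\item If $d=2$, the set $t^{-1}\Sigma(t)$ itself converges to the closed disc of radius $c$.
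\end{enumerate}
\item Assume that $c=0$.
\begin{enumerate}
\item The set $\Sigma(t)$ is contained in a ball centred at the origin and of radius $o(\sqrt t)$.
\item Every sequence of times going to $\infty$ has a subsequence $(t_k)$ for which there exist an integer $J\ge0$, bumps $\phi_1,\dots,\phi_J$, and points $x_{j,k}$ with $|x_{i,k}-x_{j,k}|\to\infty$ for $i\ne j$, such that
\[
\sup_{x\in\R^d}\Bigl|u(x,t_k)-m-\sum_{j=1}^J\bigl(\phi_j(x-x_{j,k})-m\bigr)\Bigr|\to0
\quad\text{and}\quad
\Eas[u]=\sum_{j=1}^J\mathcal E[\phi_j].
\]
\item There is $E_*>0$, depending only on $V$, $m$ and $d$, such that $J\le\Eas[u]/E_*$. Either $\Eas[u]\ge E_*$, or $\Eas[u]=0$ and $u(\cdot,t)\to m$ uniformly.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Scope of the result}

Two features of the statement cannot be removed, as the examples of Section~\ref{sec:ex} show. The points $x(\omega,t)$ cannot always be taken on the ray $\R_+\omega$, because an invading solution may be equal to $m$ on a whole hyperplane for all times. In particular, the radial patterns of \cite{Rrad} do not attract all solutions. And in 2(b), several bumps escaping to infinity do occur.

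Some natural questions are not settled here. We do not know whether 1(b) holds for all large times. We do not know whether 1(c) holds for $d\ge3$, that is, whether $m$ can reappear on a ball of radius proportional to $t$ after the front has passed. Nothing else is claimed about the solution behind the leading edge.

\section{Preliminaries}

\subsection{Set-up}

Until Section~\ref{sec:ex}, $u$ is as in Theorem~\ref{thm}, $c=\cinv[u]$, $m=0$ and $V(0)=0$. The letters $C$ and $\kappa$ denote positive constants, which may depend on the solution and change from line to line. Choose $\delta'>\delta$ and $\lambda>0$ such that $D^2V\ge\lambda I$ on $\{|z|\le\delta'\}$. Then
\begin{equation}\label{convex}
V(z)\ge0\quad\text{and}\quad z\cdot\nabla V(z)\ge\lambda|z|^2\qquad\text{for }|z|\le\delta' .
\end{equation}

The solution need not decay in space, so we first remove its tail. Let $\delta_1=\min(\delta'-\delta,\delta/2)$. The theorem is insensitive to a shift in time. We may therefore assume that the $C^{2,\alpha}_b$ bounds hold for $t\ge0$, and that $|u(\cdot,0)|\le\delta_1$ outside some ball. Let $\chi$ be a smooth compactly supported function with values in $[0,1]$ and equal to $1$ on this ball. Let $w$ be the solution of \eqref{syst} with initial condition $(1-\chi)u(\cdot,0)$. By \eqref{convex}, the maximum principle for $|w|^2$, and parabolic estimates,
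\begin{equation}\label{w}
|w|\le\delta_1e^{-\lambda t},\qquad|\nabla w|+|D^2w|+|w_t|\le Ce^{-\lambda t}.
\end{equation}
The function $v=u-w$ has compact support at $t=0$, and
\begin{equation}\label{levels}
|v|\ge\delta/2\ \text{ on }\Sigma(t),\qquad|v|\le\delta'\ \text{ outside }\Sigma(t).
\end{equation}
Let $\beta$ bound $\|D^2V\|$ on a ball centred at $0$ containing the values of $u$, $v$ and $w$. Then
\begin{equation}\label{veq}
v_t=\Delta v-\nabla V(v)+f,\qquad |f|\le2\beta\min(|v|,|w|),
\end{equation}
where $f=\nabla V(v)+\nabla V(w)-\nabla V(v+w)$.

\subsection{Decay ahead of the escape set}

For $\omega\in\Sph$, let
\[
h(\omega,t)=\max\{\omega\cdot x:\ x\in\Sigma(t)\cup\{0\}\},\qquad c_*(\omega)=\limsup_{t\to\infty}\frac{h(\omega,t)}t .
\]
Fix $\gamma_0\in(0,1]$ such that $\gamma_0(c+2)\le\lambda$.

\begin{lemma}[exponential decay]\label{lem:decay}
For every $\mu>0$ there is $C_\mu$ such that
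\begin{equation}\label{global}
|v|+|\nabla v|\le C_\mu e^{(\beta+\mu^2)t-\mu|x|}.
\end{equation}
Let $\omega\in\Sph$, $\sigma\in[0,c+1]$, $a\ge0$ and $t\ge1$. If $h(\omega,t')\le a+\sigma t'$ for all $t'\in[0,t]$, then, with $C$ independent of $\omega,\sigma,a,t$,
\begin{equation}\label{ahead}
|v(x,t)|+|\nabla v(x,t)|\le Ce^{-(\sigma+\gamma_0)(\omega\cdot x-a-\sigma t)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $v_t-\Delta v=\nabla V(w)-\nabla V(u)$. Hence, in the weak sense, $(\partial_t-\Delta)|v|\le\beta|v|$ everywhere. Outside $\Sigma(t)$, both $u$ and $w$ have modulus at most $\delta$, so $(\partial_t-\Delta)|v|\le-\lambda|v|$ there.

The functions $e^{(\beta+\mu^2)t-\mu\omega\cdot x}$ are supersolutions of the first inequality. The right-hand side of \eqref{ahead} is a supersolution of the second one, because $(\sigma+\gamma_0)\gamma_0\le\lambda$. For large $C$, it exceeds $|v|$ at time $0$ and on $\{\omega\cdot x\le a+\sigma t'\}$. The bounds on $|v|$ follow from the maximum principle.

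For $t\ge1$, the bounds on $|\nabla v|$ follow from the interior estimate
\[
|\nabla v(x,t)|\le C\sup_{B(x,1)\times[t-1,t]}|v| .
\]
For $t\le1$, \eqref{global} follows by interpolation with the $C^2$ bound.
\end{proof}

By \eqref{levels} and \eqref{global}, $\Sigma(t)\subset B(C(1+t))$. The functions $h(\cdot,t)/t$, $t\ge1$, are thus uniformly Lipschitz. It follows that $c_*$ is Lipschitz, and that for every $\eps>0$ there is $a_\eps\ge0$ with
\begin{equation}\label{limsup}
h(\omega,t)\le a_\eps+(c_*(\omega)+\eps)t\qquad\text{for all }\omega\in\Sph,\ t\ge0 .
\end{equation}
We extend $c_*$ to $\R^d$ as a positively homogeneous function of degree one, which is convex. The definition of $c$ gives $c_*\le c$ on $\Sph$. Then \eqref{limsup} and \eqref{ahead}, used with $\omega=x/|x|$, give
\begin{equation}\label{maxc}
\max_\Sph c_*=c .
\end{equation}

\subsection{Energies in travelling frames}

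For $p=q\omega$, with $q\ge0$ and $\omega\in\Sph$, let
\begin{gather*}
\psi=e^{p\cdot x-|p|^2t},\qquad\ell=\tfrac12|\nabla v|^2+V(v),\\
W=v_t+p\cdot\nabla v,\qquad g=\Delta v+p\cdot\nabla v-\nabla V(v)=W-f .
\end{gather*}
The following integrals over $\R^d$ are functions of $(p,t)$:
\[
E=\int\psi\,\ell,\qquad N=\int\psi|v|^2,\qquad G=\int\psi|\nabla v|^2,\qquad D=\int\psi\bigl(|g|^2+|W|^2\bigr).
\]
By \eqref{global} and interpolation, $v$, $\nabla v$, $D^2v$ and $v_t$ decay in $x$ faster than any exponential, locally uniformly in $t$. This justifies the integrations by parts below. It also shows that $E$ and $N$ are $C^1$ in $(p,t)$; for $\partial_tE$, integrate by parts in the difference quotient.

Since $\psi_t=-p\cdot\nabla\psi$ and $\psi g=\operatorname{div}(\psi\nabla v)-\psi\nabla V(v)$, we have
\begin{gather}
\partial_tE=-\int\psi\,g\cdot W=-\frac12D+\frac12\int\psi|f|^2,\label{dtE}\\
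\partial_tN=2\int\psi\,v\cdot W,\qquad\partial_t\int\psi\,x|v|^2=Np+2\int\psi\,x\,(v\cdot W).\label{dtN}
\end{gather}
Multiplying $\psi g$ by $v$, and using \eqref{convex} and \eqref{levels}, we get
\begin{equation}\label{firewall}
G+\lambda N\le\sqrt{ND}+C\int_{\Sigma(t)}\psi .
\end{equation}
Let $\zeta$ be $\omega\cdot x$ plus any constant. Multiplying $\psi g$ by $\zeta\,\partial_\omega v$, we get
\begin{equation}\label{dilation}
q\int\psi\,\zeta\,\ell=\int\psi|\partial_\omega v|^2-E+\int\psi\,\zeta\,g\cdot\partial_\omega v .
\end{equation}
Finally, $\ell\ge0$ outside $\Sigma(t)$ and $\nabla v$ is bounded. So for $q\le c+1$, writing $h=h(\omega,t)$,
\begin{equation}\label{lower}
E\ge-C(1+t)^de^{q(h-qt)},\qquad\text{and}\qquad N\ge\kappa e^{q(h-qt)}\ \text{ if }h>0 .
\end{equation}

Let $\gamma\in(0,\gamma_0/8]$, and let
\[
\mathcal B=\{q\omega:\ \omega\in\Sph,\ q\ge0,\ |q-c_*(\omega)|\le\gamma\}.
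\]

\begin{lemma}[monotonicity of the corrected energy]\label{lem:mono}
There is $C_0>0$ such that $\hat E=E+C_0e^{-\lambda t/2}$ satisfies
\begin{equation}\label{mono}
\partial_t\hat E\le-\tfrac12D\qquad\text{for all }p\in\mathcal B,\ t\ge0 .
\end{equation}
Moreover, $\hat E(q\omega,t)\ge0$ for all $t\ge0$ if $c_*(\omega)\le q\le c_*(\omega)+\gamma$.
\end{lemma}

\begin{proof}
Let $q\omega\in\mathcal B$ and $\sigma=c_*(\omega)+\gamma$, so that $q\le\sigma$. By \eqref{limsup}, \eqref{ahead} and the boundedness of $v$, we have $e^{q\omega\cdot x}|v|\le Ce^{q\sigma t}$ on $\R^d$. We use this bound for $|x|\le K(1+t)$, with $K$ large, and \eqref{global} elsewhere. Since $q(\sigma-q)\le2\gamma(c+1)\le\lambda/4$, this gives
\[
\int\psi|v|\le C(1+t)^de^{\lambda t/4}.
\]
By \eqref{w} and \eqref{veq}, $|f|^2\le Ce^{-\lambda t}|v|$. Hence $\int\psi|f|^2\le Ce^{-\lambda t/2}$, and \eqref{mono} follows from \eqref{dtE}.

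If $c_*(\omega)<q\le c_*(\omega)+\gamma$, then \eqref{lower} gives $\liminf_{t\to\infty}\hat E\ge0$. So $\hat E\ge0$ at all times, by monotonicity. The case $q=c_*(\omega)$ follows by continuity.
\end{proof}

\section{Spreading speed in a given direction}\label{sec:speed}

In this section and the next two, $c>0$. Let $\Omega$ be a nonempty compact subset of $\{\omega\in\Sph:c_*(\omega)>0\}$. We decrease $\gamma$ so that $c_*\ge2\gamma$ on $\Omega$, and we set
\[
I(\omega)=[c_*(\omega)-\gamma,\,c_*(\omega)+\gamma].
\]
Constants, and the meaning of ``large $t$'', are uniform in $\omega\in\Omega$ and $q\in I(\omega)$.

\subsection{Existence of the speed}

\begin{proposition}[the speed is a limit]\label{prop:speed}
For every $\eps\in(0,\gamma]$ and for large $t$, depending on $\eps$,
\begin{equation}\label{neg}
\hat E(q\omega,t)\le-1\qquad\text{if }\omega\in\Omega\text{ and }c_*(\omega)-\gamma\le q\le c_*(\omega)-\eps .
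\end{equation}
Moreover, $h(\omega,t)/t\to c_*(\omega)$ uniformly on $\Omega$. With $\sigma=c_*(\omega)-\gamma$, for large $t$,
\begin{equation}\label{noretreat}
h(\omega,t')-\sigma t'\le h(\omega,t)-\sigma t+C\log t\qquad(0\le t'\le t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $p=q\omega$ with $c_*(\omega)-\gamma\le q<c_*(\omega)$. By \eqref{dtN}, $|\partial_tN|\le2\sqrt{ND}$. Hence, for $t'\le t$,
\[
N(p,t')\le2N(p,0)+2t\int_0^tD\le C+4t\bigl(\hat E(p,0)-\hat E(p,t)\bigr).
\]
With \eqref{lower}, this gives
\begin{equation}\label{hE}
e^{q(h(\omega,t')-qt')}\le C(1+t)\max\bigl(1,-\hat E(p,t)\bigr)\qquad(0\le t'\le t).
\end{equation}
Take $t'=t$. The left-hand side grows exponentially along a sequence of times, because $q<c_*(\omega)$. Thus the nonincreasing function $\hat E(p,\cdot)$ goes to $-\infty$. By Dini's theorem, the divergence is uniform on the compact set in \eqref{neg}.

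Once \eqref{neg} holds, \eqref{lower} gives
\[
1\le-\hat E(p,t)\le Ct^de^{q(h(\omega,t)-qt)}.
\]
So $h(\omega,t)\ge(c_*(\omega)-\eps)t-C\log t$, which together with \eqref{limsup} proves the convergence. Inserting the same bound in \eqref{hE}, with $q=\sigma$, yields \eqref{noretreat}.
\end{proof}

\subsection{Concentration at the leading edge}

\begin{lemma}[concentration]\label{lem:conc}
There is $K>0$ such that, for $\omega\in\Omega$, $q\in I(\omega)$ and large $t$, with $h=h(\omega,t)$,
\begin{gather}
\kappa e^{q(h-qt)}\le N\le N+G\le t^Ce^{q(h-qt)},\label{size}\\
\int_Z\psi\,(t+|x|)^3\bigl(|v|^2+|\nabla v|^2\bigr)\le N,\label{tail}
\end{gather}
where $Z$ is the complement of $\{|x|\le Kt,\ |\omega\cdot x-h|\le K\log t\}$.
\end{lemma}

\begin{proof}
By \eqref{noretreat}, we may apply \eqref{ahead} with $\sigma=c_*(\omega)-\gamma$ and $a=h-\sigma t+C\log t$. We use it where $\omega\cdot x\ge h$, and we use the boundedness of $v$ and $\nabla v$ elsewhere. Since $q\ge\gamma$ and $\sigma+\gamma_0\ge q+\gamma$, we obtain
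\[
\psi\bigl(|v|^2+|\nabla v|^2\bigr)\le t^Ce^{q(h-qt)}e^{-\gamma|\omega\cdot x-h|}.
\]
Integrate this over $|x|\le K_1t$, and use \eqref{global} for $|x|\ge K_1t$, with $K_1$ large. Together with the lower bound on $N$ in \eqref{lower}, this gives both claims for $K$ large.
\end{proof}

\subsection{Instantaneous speed and control of the dissipation}

Let $\nu$ be a probability measure on $\Omega$ and $b$ a point of $\R^d$. Two cases will be needed.
\begin{itemize}
\item[(D)] The measure $\nu$ is a Dirac mass and $b=0$.
\item[(U)] The function $c_*$ is constant on $\Sph$, $\Omega=\Sph$, and $\nu$ is the uniform measure.
\end{itemize}
In both cases $c_*$ takes a single value $c_\nu$ on the support of $\nu$. For a function $F$ of $(p,t)$, let
\[
\av F(q,t)=\int F(q\omega,t)\,e^{-q\omega\cdot b}\,d\nu(\omega).
\]
For large $t$, the \emph{instantaneous speed} $s(t)$ is the smallest zero of $\av{\hat E}(\cdot,t)$ in $[c_\nu-\gamma,c_\nu]$. By Lemma~\ref{lem:mono} and \eqref{neg}, it is well defined and nondecreasing, and $s(t)\to c_\nu$ uniformly with respect to $\nu$ and $b$.

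\begin{proposition}[acceleration controls dissipation]\label{prop:key}
Let $t$ be large, with $t\ge|b|$, and assume that $s$ is differentiable at $t$. Then, at the point $(q,t)=(s(t),t)$,
\begin{equation}\label{key}
\sqrt{\av D/\av N}\le C\bigl(\sqrt{s'(t)}+s'(t)\log t\bigr).
\end{equation}
The constant $C$ and the threshold on $t$ do not depend on $\nu$ or $b$.
\end{proposition}

\begin{proof}
Differentiating the identity $\av{\hat E}(s(t),t)=0$ and using \eqref{mono}, we find
\begin{equation}\label{diff}
\tfrac12\av D\le s'(t)\,\partial_q\av{\hat E}.
\end{equation}
It remains to bound $\partial_q\av{\hat E}$ from above.

Let $\eps_0=C_0e^{-\lambda t/2}$. Since $q\le c_\nu$, Proposition~\ref{prop:speed} and \eqref{size} give $N\ge e^{-\lambda t/4}\ge t\eps_0$. Since $\av E=-\eps_0\av1\le0$ and $|V(v)|\le\beta|v|^2/2$, it follows that
\begin{equation}\label{onzero}
t|\av E|=t\eps_0\av1\le\av N\qquad\text{and}\qquad\av G\le\beta\av N .
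\end{equation}

Let $\rho$ be the maximum of $h(\omega,t)-\omega\cdot b$ over the support of $\nu$. This function of $\omega$ is $Ct$-Lipschitz, so \eqref{size} gives
\begin{equation}\label{Nlow}
\av N\ge t^{-C}e^{q(\rho-qt)}.
\end{equation}
Let $\zeta=\omega\cdot(x-b)-\rho$. We claim that
\begin{equation}\label{moment}
\Bigl\langle\int\psi\,\zeta^2|\nabla v|^2\Bigr\rangle\le C(\log t)^2\av N .
\end{equation}
Write $\zeta=(\omega\cdot x-h(\omega,t))-a(\omega)$, where $0\le a(\omega)\le Ct$. By \eqref{tail} and \eqref{onzero}, the first term contributes at most $C(\log t)^2\av N$. So does the second term, for the directions where $a(\omega)\le K'\log t$. For the other directions, \eqref{size} and \eqref{Nlow} give, if $K'$ is large,
\[
a(\omega)^2\,G\,e^{-q\omega\cdot b}\le t^Ce^{-qa(\omega)}e^{q(\rho-qt)}\le\av N .
\]
This proves \eqref{moment}.

Differentiation under the integral sign gives
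\[
\partial_q\av{\hat E}=\Bigl\langle\int\psi\,\zeta\,\ell\Bigr\rangle+(\rho-2qt)\av E-\eps_0\av{\omega\cdot b}.
\]
By \eqref{onzero}, the last two terms are at most $C\av N$. By \eqref{dilation}, \eqref{onzero}, \eqref{moment} and the Cauchy--Schwarz inequality, the first term is at most $C\av N+C\log t\,\sqrt{\av D\av N}$. With $y=\sqrt{\av D/\av N}$, inequality \eqref{diff} therefore gives $y^2\le Cs'(t)(1+y\log t)$, and \eqref{key} follows.
\end{proof}

\section{Invasion is isotropic}

Let $\Omega$ be a closed spherical cap, with nonempty interior, on which $c_*>0$.

\subsection{Centre of mass and variance}

For large $t$, consider the convex function
\[
\Gamma(p,t)=\log\int e^{p\cdot x}|v(x,t)|^2\,dx
\]
of $p$, and the probability measure $d\pi=\psi|v|^2dx/N$. The mean of $\pi$ is $\bar x=\nabla_p\Gamma$, and its variance is $\Var=\int|x-\bar x|^2d\pi=\Delta_p\Gamma$. By \eqref{dtN} and the Cauchy--Schwarz inequality,
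\begin{equation}\label{centre}
|\partial_t\bar x-p|=\frac2N\Bigl|\int\psi\,(x-\bar x)\,(v\cdot W)\Bigr|\le2\sqrt{\Var}\,\sqrt{D/N}.
\end{equation}

\begin{lemma}[bounds on the variance]\label{lem:var}
Let $S(\omega,t)=\max_{q\in I(\omega)}\Var(q\omega,t)$. For $\omega\in\Omega$, $q\in I(\omega)$ and large $t$,
\[
S(\omega,t)\le Ct^2,\qquad|\partial_q\bar x(q\omega,t)|\le Ct\log t,\qquad\int_\Omega S(\omega,t)\,d\omega\le Ct\log t .
\]
\end{lemma}

\begin{proof}
By \eqref{tail}, we have $|\bar x|\le Ct$, $\Var\le Ct^2$ and $|\omega\cdot\bar x-h|\le C\log t$. Moreover,
\[
\partial_q\bar x=\int\bigl(\omega\cdot(x-\bar x)\bigr)(x-\bar x)\,d\pi,\qquad
\partial_q\Var=\int\bigl(\omega\cdot(x-\bar x)\bigr)|x-\bar x|^2\,d\pi .
\]
Using \eqref{tail} again, we get $|\partial_q\bar x|\le Ct\log t$ and $|\partial_q\Var|\le C(1+\Var)\log t$. The last bound implies
\[
S(\omega,t)\le C\log t\,\Bigl(1+\int_{I(\omega)}\Var(q\omega,t)\,dq\Bigr).
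\]
On $\{|p|\le c+2\}$ we have $|\Gamma|\le Ct$. The upper bound comes from \eqref{global}, and the lower bound holds because $\Sigma(t)$ is a nonempty subset of $B(Ct)$. Let $\chi\ge0$ be smooth, supported in $B(c+2)$ and equal to $1$ on $B(c+1)$. Then
\[
\int_{B(c+1)}\Var\,dp\le\int\chi\,\Delta_p\Gamma\,dp=\int\Gamma\,\Delta\chi\,dp\le Ct .
\]
Since $q\ge\gamma$ on $I(\omega)$, the last claim follows by using polar coordinates.
\end{proof}

\subsection{Proof of conclusion 1(a) of Theorem~\ref{thm}}

\begin{proposition}[isotropy]\label{prop:iso}
The function $c_*$ is equal to $c$ on $\Sph$.
\end{proposition}

\begin{proof}
Let $s(\omega,t)$ be the instantaneous speed in case (D), for the Dirac mass at $\omega\in\Omega$. It is lower semicontinuous in $\omega$, hence measurable. Let $P_\omega$ be the orthogonal projection onto $\omega^\perp$, and let
\[
y(\omega,t)=P_\omega\,\bar x\bigl(s(\omega,t)\omega,t\bigr),\qquad\eta(\omega,T)=s(\omega,2T)-s(\omega,T).
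\]

We first find the asymptotics of $y$. By \eqref{size} and Proposition~\ref{prop:speed}, $\Gamma(p,t)/t\to c_*(p)$ for $p=q\omega$ with $\omega\in\Omega$ and $q\in I(\omega)$. We use the following property \cite[Theorem 24.5]{Ro}. If differentiable convex functions $F_k$ converge pointwise to $F$ near a point $p_0$ at which $F$ is differentiable, and if $p_k\to p_0$, then $\nabla F_k(p_k)\to\nabla F(p_0)$. Since $s(\omega,t)\to c_*(\omega)$ and $c_*$ is homogeneous, this gives
\begin{equation}\label{ylimit}
y(\omega,t)/t\to P_\omega\nabla c_*(\omega)\qquad\text{for almost every }\omega\in\Omega .
\end{equation}

We next bound the increment of $y$ over $[T,2T]$. The function $(q,t)\mapsto\bar x(q\omega,t)$ is $C^1$, and $s(\omega,\cdot)$ is monotone. Passing to the limit in partitions of $[T,2T]$, and using the bound on $\partial_q\bar x$, we obtain
\[
|y(\omega,2T)-y(\omega,T)|\le\int_T^{2T}\bigl|P_\omega(\partial_t\bar x)(s\omega,t)\bigr|\,dt+C\,T\log T\;\eta .
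\]
Since $P_\omega(s\omega)=0$, inequalities \eqref{centre} and \eqref{key} bound the integrand by $C\sqrt S\,(\sqrt{s'}+s'\log t)$ for almost every $t$. We also have $\int_T^{2T}s'\,dt\le\eta$ and $\sqrt S\le CT$. Therefore
\[
|y(\omega,2T)-y(\omega,T)|\le C\Bigl(\eta\int_T^{2T}S\,dt\Bigr)^{1/2}+C\,T\log T\;\eta .
\]
Let $\bar\eta(T)=\int_\Omega\eta(\omega,T)\,d\omega$. Integrating over $\Omega$ and using Lemma~\ref{lem:var}, we find
\[
\frac1T\int_\Omega|y(\omega,2T)-y(\omega,T)|\,d\omega\le C\Bigl(\sqrt{\bar\eta(T)\log T}+\bar\eta(T)\log T\Bigr).
\]
The series $\sum_k\bar\eta(2^k)$ converges, because $s$ is bounded and monotone in $t$. Hence $\liminf_kk\,\bar\eta(2^k)=0$, and the right-hand side goes to $0$ along a sequence of times $T$. By \eqref{ylimit} and Fatou's lemma, $P_\omega\nabla c_*(\omega)=0$ almost everywhere in $\Omega$.

Thus the Lipschitz function $c_*$ is locally constant on $\{\omega\in\Sph:c_*(\omega)>0\}$. The set $\{\omega\in\Sph:c_*(\omega)=c\}$ is therefore open and closed, and it is nonempty by \eqref{maxc}. Since $d\ge2$, the sphere is connected, and the proposition is proved.
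\end{proof}

We may now take $\Omega=\Sph$ in Section~\ref{sec:speed}. Then $h(\cdot,t)/t\to c$ uniformly, which is equivalent to the convergence of the convex hulls. In particular $\Sigma(t)\subset B(ct+o(t))$. A point $x\in\Sigma(t)$ with $\omega\cdot x=h(\omega,t)$ thus satisfies
\[
|x-ct\omega|^2=|x|^2-2ct\,h(\omega,t)+c^2t^2=o(t^2).
\]
Applying this at all large times $t'\le t$ gives the statement on the invaded region. Conclusion 1(a) is proved.

\section{Planar fronts at the leading edge}

In this section $\Omega=\Sph$, and $s_b$ denotes the instantaneous speed in case (U) for the point $b$.

\subsection{Small acceleration produces a planar front}

\begin{lemma}[extraction of a front]\label{lem:front}
Let $T_k\to\infty$, $t_k\in[T_k,2T_k]$, $\omega_k\to\omega_\infty$ in $\Sph$, and $b_k=-T_k\omega_k$. Assume that $s_{b_k}$ is differentiable at $t_k$ and that $t_ks'_{b_k}(t_k)\to0$. Then, along a subsequence, there exist $x_k\in\Sigma(t_k)$ and $\phi\in\Phi_c$ such that $x_k/t_k\to c\omega_\infty$ and $u(x_k+y,t_k)\to\phi(\omega_\infty\cdot y)$ in $C^2_{\mathrm{loc}}$.
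\end{lemma}

\begin{proof}
We drop the index $k$ from $T$, $t$ and $b$. All averages are taken at $q=s_b(t)$, which tends to $c$. By Proposition~\ref{prop:key},
\begin{equation}\label{smallD}
\av D=o\bigl(\av N/t\bigr).
\end{equation}

\emph{Step 1: the dissipation controls the tangential gradient.}
Write $x=b+r\theta$ with $\theta\in\Sph$, and let $\nabla_\perp$ be the part of the gradient orthogonal to $\theta$. Let
\[
F(z)=\int e^{z\,\omega\cdot\theta}d\nu(\omega),\qquad A=F'/F,\qquad\Psi(r)=e^{-q^2t}F(qr).
\]
The function $A$ increases from $0$ to $1$ on $[0,\infty)$, and $\Psi'=qA(qr)\Psi$.

Consider the probability measure proportional to $e^{z\,\omega\cdot\theta}d\nu(\omega)$. It is invariant under the reflections fixing $\theta$, and the mean of $\omega\cdot\theta$ is $A(z)$. For a unit vector $\tau\perp\theta$, the mean of $(\omega\cdot\tau)^2$ is $A(z)/z$; this is the formula for a tangential second derivative of the radial function $y\mapsto\int e^{\omega\cdot y}d\nu=F(|y|)$. Averaging $|v_t+q\omega\cdot\nabla v|^2$ and using Jensen's inequality, we obtain
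\[
\av D\ge\int\Psi\Bigl(|v_t+qA(qr)\,\partial_rv|^2+\frac{qA(qr)}r|\nabla_\perp v|^2\Bigr)dx .
\]
Let $\mathcal A=\{T/2\le r\le(2c+3)T\}$ and $\mathcal R=|v_t+qA(qr)\partial_rv|^2+|\nabla_\perp v|^2$. By \eqref{smallD},
\begin{equation}\label{smallR}
\int_{\mathcal A}\Psi\,\mathcal R\,dx=o(\av N).
\end{equation}

\emph{Step 2: choice of the point.}
Let $\rho$ be the maximum of $r$ on $\Sigma(t)$. It is the quantity $\rho$ of \eqref{Nlow}, and $\rho=T+ct+o(t)$ by conclusion 1(a). Let $\Sigma'=\Sigma(t)\cap\{r\ge\rho-\sqrt t\}$. Since $\Sigma(t)\subset B(ct+o(t))$, the points of $\Sigma'$ satisfy $x=ct\omega_k+o(t)$ and $\theta=\omega_k+o(1)$.

Averaging \eqref{firewall} and using \eqref{smallD}, we get $\av N\le C\int_{\Sigma(t)}\Psi$. The contribution of $\Sigma(t)\setminus\Sigma'$ is at most $Ct^de^{q(\rho-\sqrt t-qt)}$, which is $o(\av N)$ by \eqref{Nlow}.

Let $\Theta$ be the set of those $\theta$ for which the ray $b+\R_+\theta$ meets $\Sigma'$. Let $x_\theta=b+r_\theta\theta$ be the last point of $\Sigma(t)$ on such a ray. Since $\Psi'\ge(c/2)\Psi$ on $\mathcal A$,
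\[
\av N\le C\int_{\Sigma'}\Psi\,dx\le C\int_\Theta\Psi(r_\theta)\,r_\theta^{d-1}\,d\theta .
\]
On the other hand, $\log\Psi$ is increasing and $q$-Lipschitz. So for fixed $L>0$,
\begin{align*}
\int_\Theta\Psi(r_\theta)r_\theta^{d-1}\Bigl(\int_{B(x_\theta,L)}\mathcal R\Bigr)d\theta
&\le\int_\Theta\int_{r_\theta}^{r_\theta+1}\Psi(r)r^{d-1}\Bigl(\int_{B(b+r\theta,L+1)}\mathcal R\Bigr)dr\,d\theta\\
&\le C_L\int_{\mathcal A}\Psi\,\mathcal R\,dx .
\end{align*}
By \eqref{smallR}, $\inf_{\theta\in\Theta}\int_{B(x_\theta,L)}\mathcal R\to0$ for every $L$. A diagonal argument provides points $x_k=x_{\theta_k}$ such that $\int_{B(x_k,L)}\mathcal R\to0$ for every $L$.

\emph{Step 3: passage to the limit.}
Along a subsequence, $u(x_k+\cdot,t_k)$ converges in $C^2_{\mathrm{loc}}$ to a bounded function $\bar u$. By \eqref{w}, $v(x_k+\cdot,t_k)$ has the same limit, and $v_t(x_k+\cdot,t_k)$ converges to $\Delta\bar u-\nabla V(\bar u)$. Locally uniformly around $x_k$, we have $\theta\to\omega_\infty$ and $qA(qr)\to c$. Hence $\bar u(y)=\phi(\omega_\infty\cdot y)$ with $\phi''+c\phi'=\nabla V(\phi)$. Since $x_k$ is the last point of $\Sigma(t_k)$ on its ray, $|\phi(0)|=\delta$ and $|\phi|\le\delta$ on $[0,\infty)$. Thus $\phi\in\Phi_c$.
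\end{proof}

\subsection{Proof of conclusion 1(b) of Theorem~\ref{thm}}

Let $T=2^j$ with $j$ large. Since $s_b\to c$ uniformly in $b$, there are positive numbers $\eps_j\to0$ such that $s_b(2T)-s_b(T)\le\eps_j$ for all $b$. Choose finite sets $\mathcal N_j\subset\Sph$, with at most $\eps_j^{-1/4}$ elements, converging to $\Sph$.

Let $\mathcal T\cap[T,2T)$ be the set of times $t$ at which, for every $\omega\in\mathcal N_j$, the function $s_{-T\omega}$ is differentiable with derivative at most $\sqrt{\eps_j}/T$. By Markov's inequality, the complement of this set in $[T,2T)$ has measure at most $\eps_j^{1/4}T$. So $\mathcal T$ has density one. Lemma~\ref{lem:front} applies along any sequence $t_k\to\infty$ in $\mathcal T$ with convergent directions $\omega_k$ taken in the corresponding sets $\mathcal N_j$. In particular $\Phi_c\ne\emptyset$.

Let $\mathrm d$ be a metric defining the topology of $C^2_{\mathrm{loc}}$, and let
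\[
M(\omega,t)=\inf_{x\in\Sigma(t),\ \phi\in\Phi_c}\Bigl(|x/t-c\omega|+\mathrm d\bigl(u(x+\cdot,t),\,y\mapsto\phi(\omega\cdot y)\bigr)\Bigr).
\]
Let $t_k\to\infty$ in $\mathcal T$ and $\omega_k'\in\Sph$. After extraction, $\omega_k'$ converges. Apply Lemma~\ref{lem:front} with $\omega_k$ a point of the relevant set $\mathcal N_j$ closest to $\omega_k'$. It shows that $M(\omega_k',t_k)\to0$ along a subsequence. Hence $\sup_\omega M(\omega,t)\to0$ as $t\to\infty$ in $\mathcal T$. It suffices to take for $x(\omega,t)$ a point realizing $M(\omega,t)$ up to $1/t$.

\subsection{Proof of conclusion 1(c) of Theorem~\ref{thm}}

Let $d=2$ and assume that the conclusion fails. Then there are $z\in\R^2$ and $\eps>0$, with $2\eps<\min(|z|,c-|z|)$, such that $\Sigma(T)\cap B(Tz,2\eps T)=\emptyset$ along a sequence of times $T\to\infty$.

Let $\chi$ be a cutoff function equal to $1$ on $B(Tz,\eps T)$ and to $0$ outside $B(Tz,2\eps T)$, with $|\nabla\chi|\le1/(\eps T)$. Since $d=2$ and $\nabla u$ is bounded,
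\begin{align*}
\frac d{dt}\int\chi^2\Bigl(\frac12|\nabla u|^2+V(u)\Bigr)
&\le-\frac12\int\chi^2|u_t|^2+2\int|\nabla\chi|^2|\nabla u|^2\\
&\le-\frac12\int\chi^2|u_t|^2+C .
\end{align*}
The localized energy on the left is nonnegative at time $T$, by \eqref{convex}. For a small fixed $\tau_0>0$, it is $o(1)$ at time $\tau_0T$, by \eqref{w} and \eqref{global}. Hence
\begin{equation}\label{budget}
\int_{\tau_0T}^T\int_{B(Tz,\eps T)}|u_t|^2\,dx\,dt\le CT .
\end{equation}

Choose an open arc of directions around $z/|z|$, and an interval $[\tau_1,\tau_2]\subset(\tau_0,1)$ around $|z|/c$, such that $c\tau\omega\in B(z,\eps/2)$ for all these $\tau$ and $\omega$. Let $\omega_1,\dots,\omega_l$ be distinct directions in the arc. For large $T$ and $t\in\mathcal T\cap[\tau_1T,\tau_2T]$, the balls $B(x(\omega_i,t),1)$ are disjoint and contained in $B(Tz,\eps T)$.

By conclusion 1(b) and \eqref{frontdecay}, $|u_t|\ge c^2\delta/4$ at their centres. Since $u_t$ is uniformly H\"older continuous in $x$, the integral of $|u_t|^2$ over each ball is at least a constant $\kappa$ independent of $l$. So the left-hand side of \eqref{budget} is at least $l\kappa(\tau_2-\tau_1)T/2$ for large $T$. This is a contradiction if $l$ is large.

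\section{No invasion implies decomposition into bumps}

\subsection{Set-up}

In this section $c=0$, so that $\mathcal B=\{|p|\le\gamma\}$. By Lemma~\ref{lem:mono}, $\hat E\ge0$ on $\mathcal B$, and therefore
\begin{equation}\label{intD}
\int_0^\infty D(p,t)\,dt\le C\qquad\text{for all }|p|\le\gamma .
\end{equation}
We write $E(t)$, $N(t)$, $G(t)$, $D(t)$ for the values at $p=0$. By \eqref{w}, and by \eqref{ahead} with $\sigma=1/2$, we have $E(t)\to\Eas[u]$.

By Theorem~A and \eqref{w}, $u_t$ and $v_t$ go to $0$ uniformly. So if $t_k\to\infty$, any sequence $v(x_k+\cdot,t_k)$ has a subsequence converging in $C^2_{\mathrm{loc}}$ to a bounded stationary solution. We call such a solution a \emph{local limit}.

A stationary solution with $|\phi|\le\delta'$ on $\R^d$ satisfies $\Delta|\phi|^2\ge2\lambda|\phi|^2$, so it vanishes. Arguing by contradiction with local limits, we find for every $\eps>0$ a number $L_\eps$ such that
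\begin{equation}\label{far}
t\ge L_\eps\ \text{ and }\ \dist(x,\Sigma(t))\ge L_\eps\quad\Longrightarrow\quad|u(x,t)|\le\eps .
\end{equation}
By \eqref{convex}, a stationary solution cannot be equal, on a ball, to a constant of modulus $\delta/3$. The same compactness argument thus gives $\kappa_0>0$ such that, for large $t$,
\begin{equation}\label{grad}
|v(x,t)|=\delta/3\quad\Longrightarrow\quad\int_{B(x,1)}|\nabla v|^2\ge\kappa_0 .
\end{equation}

\subsection{Proof of conclusion 2(a) of Theorem~\ref{thm}}

Let $R(t)=\max\{|x|:x\in\Sigma(t)\cup\{0\}\}$ and $L=L_{\delta/2}$. Let $t<t'$ be large times with $R(t')\ge R(t)+L$. At a point $x$ of $\Sigma(t')$ of maximal modulus, \eqref{far} gives $|u(x,t')-u(x,t)|\ge\delta/2$. Since $u_t\to0$, this forces $t'-t>1$. Since $w\to0$ and $\nabla v$ is bounded, it also gives
\begin{equation}\label{cost}
\int_t^{t'}\sqrt{D}\ge\|v(\cdot,t')-v(\cdot,t)\|_{L^2}\ge\kappa .
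\end{equation}

Let $\tau_0$ be a large integer. Let $\tau_{j+1}$ be the first integer after $\tau_j$, if there is one, at which $R\ge R(\tau_j)+L$. Since $R$ increases by less than $L$ in a time at most $1$, we have $R\le R(\tau_j)+2L$ from $\tau_j$ up to $\tau_{j+1}$, or forever if $\tau_{j+1}$ does not exist. By \eqref{cost},
\[
R(t)\le R(\tau_0)+2L+\frac{2L}\kappa\int_{\tau_0}^t\sqrt D .
\]
The last integral is $o(\sqrt t)$, because $D$ is integrable. Conclusion 2(a) is proved.

\subsection{A bound along a sequence of times}

\begin{lemma}[the gradient controls the mass]\label{lem:cover}
For every $K>0$ there is $K'>0$ such that, for large $t$, the bounds $G(t)\le K$ and $D(t)\le1$ imply $N(t)\le K'$.
\end{lemma}

\begin{proof}
By \eqref{grad}, the level set $\{|v|=\delta/3\}$ is covered by at most $K/\kappa_0$ closed balls of radius $2$. Two intersecting balls lie in a ball whose radius is the sum of their radii. So the level set is covered by finitely many \emph{disjoint} closed balls whose radii add up to at most $2K/\kappa_0$.

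Since $d\ge2$, the complement of these balls is connected. Since $v\to0$ at infinity, $|v|<\delta/3$ on this complement. By \eqref{levels}, $\Sigma(t)$ lies in the balls, so its volume is at most $CK^d$. The conclusion follows from \eqref{firewall}.
\end{proof}

\begin{lemma}[boundedness along a sequence]\label{lem:seq}
We have $\liminf_{t\to\infty}N(t)<\infty$.
\end{lemma}

\begin{proof}
Let $T\ge\gamma^{-2}$ and $p=\pm T^{-1/2}e_i$, where $e_i$ is a vector of the canonical basis. On $\{\pm x_i\ge0\}\times[0,T]$ we have $\psi\ge e^{-1}$ and
\[
T^{-1}|\partial_iv|^2\le2|v_t+p\cdot\nabla v|^2+2|v_t|^2 .
\]
Applying \eqref{intD} to these $2d$ velocities and to $p=0$, we obtain $\int_0^TG(t)\,dt\le CT$. The set of times at which $D(t)>1$ has finite measure. So there are arbitrarily large times at which $G\le C$ and $D\le1$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\subsection{Proof of conclusions 2(b) and 2(c) of Theorem~\ref{thm}}

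\begin{lemma}[decomposition of bounded sequences]\label{lem:dec}
There is $K_0$ with the following property. If $t_k\to\infty$ and $N(t_k)$ is bounded, then conclusion 2(b) holds along a subsequence, and $\limsup N(t_k)\le K_0$ along that subsequence.
\end{lemma}

\begin{proof}
By \eqref{intD}, there are times $t_k'\in[t_k,t_k+1]$ with $D(t_k')\to0$. The difference $v(\cdot,t_k')-v(\cdot,t_k)$ goes to $0$ in $L^2$ and in $L^\infty$. We may therefore assume that $D(t_k)\to0$.

Since $N(t_k)$ and $\nabla v$ are bounded, $\Sigma(t_k)$ is covered by a bounded number of unit balls centred in $\Sigma(t_k)$. We extract a subsequence and group the centres which stay at bounded distance from each other. This gives $L_0>0$ and points $x_{1,k},\dots,x_{J,k}\in\Sigma(t_k)$, with mutual distances going to $\infty$, such that
\[
\Sigma(t_k)\subset U_k=\bigcup_{j=1}^JB(x_{j,k},L_0).
\]
Let $\phi_j$ be a local limit around $x_{j,k}$. Then $|\phi_j(0)|\ge\delta$, and $\phi_j\to0$ at infinity by \eqref{far}. So $\phi_j$ is a bump. The uniform convergence in 2(b) follows from the local convergence and \eqref{far}.

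Let $L>0$ and $\chi=\min(1,\dist(\cdot,U_k)/L)$. Multiplying $\Delta v-\nabla V(v)$ by $\chi^2v$ and using \eqref{convex}, we get, at time $t_k$,
\[
\int\chi^2\Bigl(\frac12|\nabla v|^2+\lambda|v|^2\Bigr)\le\sqrt{ND}+\frac{2N}{L^2}.
\]
Let $k\to\infty$ and then $L\to\infty$. No part of the $H^1$ norm is lost away from the points $x_{j,k}$, so
\[
\Eas[u]=\lim E(t_k)=\sum_j\mathcal E[\phi_j]\qquad\text{and}\qquad\lim G(t_k)=\sum_j\int|\nabla\phi_j|^2 .
\]
By \eqref{poho}, the second limit is $d\,\Eas[u]$, whatever the sequence. Lemma~\ref{lem:cover}, with $K=d\,\Eas[u]+1$, provides $K_0$.
\end{proof}

By Lemmas~\ref{lem:seq} and~\ref{lem:dec}, $\liminf_{t\to\infty}N(t)\le K_0$. Suppose that $N$ is unbounded. Being continuous, it then takes the value $K_0+1$ along a sequence of times going to $\infty$, which contradicts Lemma~\ref{lem:dec}. So $N$ is bounded and Lemma~\ref{lem:dec} applies to every sequence. Conclusion 2(b) is proved.

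All bumps take their values in a ball depending only on $V$, so they are uniformly bounded in $C^{2,\alpha}_b$. Each of them satisfies $\sup|\phi|>\delta$, hence has modulus $\delta/3$ at some point. The argument leading to \eqref{grad}, together with \eqref{poho}, shows that the infimum $E_*$ of the energies of the bumps is positive. (If there is no bump, take $E_*=1$.) Then 2(b) gives $JE_*\le\Eas[u]$. If $\Eas[u]<E_*$, then $J=0$ for every sequence, so $\Eas[u]=0$ and $u\to0$ uniformly. Conclusion 2(c) is proved, and so is Theorem~\ref{thm}.

\section{Two examples}\label{sec:ex}

Let $n=1$ and $m=0$, and let $V$ be even with $V(0)=0$ and $\min V<0$. Let $u_0$ be smooth, compactly supported, odd in $x_1$, nonnegative for $x_1>0$, and of negative energy. Two large plateaus of opposite signs provide such a function. For $\tau\in[0,1]$, let $u^\tau$ be the solution with initial condition $\tau u_0$. It is stable close to $0$ at infinity, odd in $x_1$, and nonnegative for $x_1>0$. Its energy on $\R^d$ is nonincreasing and tends to $\Eas[u^\tau]$.

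\subsection{Rays which are never invaded}

Since $\Eas[u^1]<0$, Theorem~A gives $\cinv[u^1]>0$. Yet $u^1$ vanishes on $\{x_1=0\}$ for all times. For a direction $\omega$ in this hyperplane, the points $x(\omega,t)$ of conclusion 1(b) cannot lie on the ray $\R_+\omega$.

\subsection{Bumps escaping to infinity}

The set of $\tau$ for which $u^\tau\to0$ uniformly is open in $[0,1]$ and contains $0$. The set of $\tau$ for which the energy becomes negative is open and contains $1$. By Theorem~A these sets are disjoint, so some $\tau$ belongs to neither. For this $\tau$ there is no invasion, and $J\ge1$ in conclusion 2(b) for every sequence, by 2(c).

Suppose that the first coordinate of some $x_{j,k}$ is bounded along a subsequence. Then a translate $\phi$ of $\phi_j$ is odd in $x_1$, and nonnegative and nonzero for $x_1>0$. Following \cite{EL}, multiply its equation by $\partial_1\phi$ and integrate over this half-space. The result is $\partial_1\phi=0$ on $\{x_1=0\}$, which contradicts Hopf's lemma. So all the bumps move away from the hyperplane, and $J\ge2$ by symmetry.

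\end{document}
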